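\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^d_\alpha}
\newcommand{\Lcl}[1]{\mathrm{L}^{\mathrm{cl}}_{#1}}

\title[Lieb--Thirring inequalities on the torus: a short proof]
{A short proof of the Lieb--Thirring inequalities on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short scalar proof of the Lieb--Thirring inequalities of Ilyin
and Laptev on a $d$-dimensional torus, for functions whose mean over the
shortest period vanishes. The proof combines Rumin's method with an
elementary comparison between a lattice sum and an integral. It yields
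smaller constants, uniform in the periods, in all the dimensions
$d\le19$ of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $-\lambda_j$ be the negative eigenvalues of the operator $-\Delta-V$
in $L_2(\mathbb{R}^d)$, where $V\ge0$. Lieb and Thirring~\cite{LT}
bounded their moments in terms of the potential:
\begin{equation}\label{LT}
\sum_j\lambda_j^\gamma\le\mathrm{L}_{\gamma,d}\int V(x)^{\gamma+d/2}dx.
\end{equation}
The natural unit for $\mathrm{L}_{\gamma,d}$ is the semiclassical
constant $\Lcl{\gamma,d}$, defined by
\begin{equation}\label{class}
\frac1{(2\pi)^d}\int_{\mathbb{R}^d}(v-|\xi|^2)_+^\gamma\,d\xi
=\Lcl{\gamma,d}\,v_+^{\gamma+d/2},\qquad v\in\mathbb{R}.
\end{equation}
The best ratio $\mathrm{L}_{\gamma,d}/\Lcl{\gamma,d}$ equals $1$ for
$\gamma\ge3/2$ \cite{LW}. For $\gamma\ge1$ it was bounded by
$\pi/\sqrt3$ in~\cite{DLL} and by $1.456$ in~\cite{FHJN}. Recent work on
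the sharp values includes \cite{RS,CDL}. None of these bounds is needed
below.

We are concerned with the torus
$$
\T=\prod_{j=1}^d(0,2\pi/\alpha_j),\qquad
0<\alpha_1\le\dots\le\alpha_d=1.
$$
Here \eqref{LT} fails because of the constant functions. Removing them
is not enough for a bound uniform in $\alpha$, since functions of the
long variables alone can have arbitrarily small energy. The remedy,
found for $d=2$ in~\cite{Z} (see also~\cite{I05}), is to remove all
functions independent of $x_d$. Accordingly, we set
$$
(\mathrm{P}\psi)(x)=\psi(x)-\frac1{2\pi}\int_0^{2\pi}
\psi(x_1,\dots,x_{d-1},t)\,dt
$$
and consider in $L_2(\T)$ the operator
\begin{equation}\label{H}
\mathcal{H}=-\Delta-\mathrm{P}V\mathrm{P}.
\end{equation}
For $d\le19$ the following statement is the main result of Ilyin and
Laptev \cite[Theorem~1.1]{IL}.

\begin{theorem}\label{T:main}
Let $d\le20$, $\gamma\ge1$ and $0\le V\in L_{\gamma+d/2}(\T)$. For every
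$\alpha$, inequality~\eqref{LT} holds on $\T$ for the negative
eigenvalues of~\eqref{H}, with
\begin{equation}\label{const}
\mathrm{L}_{\gamma,d}\le\left(\frac\pi{\sqrt3}\right)^d\Lcl{\gamma,d}.
\end{equation}
\end{theorem}

We obtain it from Theorem~\ref{T:general}, which gives an explicit
constant in every dimension. For $d=1,2,3$ the factors $1.81\dots$,
$3.28\dots$, $5.96\dots$ in~\eqref{const} are replaced there by
$1.75\dots$, $2.07\dots$, $2.32\dots$.

The proof in~\cite{IL} starts from two sharp interpolation inequalities
on the circle, each with a threshold parameter that is located
numerically. It passes to trace inequalities for matrix-valued
potentials, and then adds one variable at a time by the lifting argument
of~\cite{LW}. The proof below needs none of these steps.

We use instead the method of Rumin~\cite{R}, with a general cut-off in
momentum as introduced by Frank, Hundertmark, Jex and Nam~\cite{FHJN}.
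This method has already been applied on the square torus
$\mathbb{T}^2$ \cite{ZIL,ILZ}, on $\mathbb{T}^4$ \cite{Pan} and on the
circle~\cite{ILmag}. Its difficult step on a torus is the estimate of a
lattice sum. In~\cite{ILZ} this takes Poisson summation and a numerical
check, and \cite[Remark~4.2]{ILmag} points to the corresponding sum,
with its $d$ parameters, as the obstacle for general periods.

Our contribution is a way around this step. We take the cut-off
$(1-|k|^2/E)_+^{1/2}$, whose square is a \emph{convex} function of
$|k|^2$. Each term of the lattice sum is then bounded by an average over
a box, and the boxes tile $\mathbb{R}^d$. As in~\cite{IL}, the spectral
gap in the short direction pays for the zero modes in the long ones.
Here this amounts to moving each box half a step towards the hyperplane
$\xi_d=0$.

Section~\ref{sec2} contains the estimate of the lattice sum. In
Section~\ref{sec3} we deduce an inequality for orthonormal families, and
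in Section~\ref{sec4} we pass to the eigenvalues and prove
Theorem~\ref{T:main}.

\section{An inequality for a lattice sum}\label{sec2}

The functions $e_k(x)=|\T|^{-1/2}e^{ik\cdot x}$, where $k$ runs over
$$
\Lambda=\{(\alpha_1n_1,\dots,\alpha_dn_d):\ n\in\mathbb{Z}^d,\ n_d\ne0\},
$$
form an orthonormal basis of $\mathrm{P}L_2(\T)$. Note that
$|k|\ge|k_d|\ge1$ on $\Lambda$. We write
$|\alpha|^2=\alpha_1^2+\dots+\alpha_d^2$, so that $1\le|\alpha|^2\le d$,
and set
\begin{equation}\label{sigma}
\sigma=\max\left\{1,\frac{|\alpha|^2+3}{12}\right\},\qquad
A=\sigma^{d/2}\Lcl{1,d}.
\end{equation}

\begin{proposition}\label{P:sum}
For every $E>0$
\begin{equation}\label{sum}
\frac1{|\T|}\sum_{k\in\Lambda}\left(1-\frac{|k|^2}E\right)_+\le AE^{d/2}.
\end{equation}
\end{proposition}

\begin{proof}
For $k\in\Lambda$ let $Q_k$ be the box with sides
$\alpha_1,\dots,\alpha_d$ along the axes and with centre
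$$
c_k=\bigl(k_1,\dots,k_{d-1},\,k_d-\tfrac12\operatorname{sgn}k_d\bigr).
$$
The last coordinate of $c_k$ takes each half-integer value, so these
boxes tile $\mathbb{R}^d$. Each has volume $|Q_k|=(2\pi)^d/|\T|$. The
mean of $|\xi|^2$ over $Q_k$ is
$$
|c_k|^2+\frac{|\alpha|^2}{12}=|k|^2-|k_d|+\frac{|\alpha|^2+3}{12}
\le|k|^2-1+\sigma\le\sigma|k|^2,
$$
where the last step is $(\sigma-1)(|k|^2-1)\ge0$. The positive part of a
mean does not exceed the mean of the positive part, and hence
$$
\left(1-\frac{|k|^2}E\right)_+\le
\frac{|\T|}{(2\pi)^d}\int_{Q_k}\left(1-\frac{|\xi|^2}{\sigma E}\right)_+d\xi.
$$
Summing over $k$ and using \eqref{class} with $\gamma=1$, $v=\sigma E$,
we get~\eqref{sum}.
\end{proof}

\begin{remark}
For $d\le9$ we have $\sigma=1$, and \eqref{sum} is a Berezin-type bound
with the semiclassical constant. The number $1/12$ also occurs as the
energy shift in the bound for the first Riesz mean on the circle
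in~\cite[Section~5]{BLPS}.
\end{remark}

\section{Inequalities for orthonormal families}\label{sec3}

Apart from the choice of the cut-off, the argument in this section is
that of \cite{R} and \cite[Section~2]{FHJN}.

\begin{theorem}\label{T:orth}
Let $\psi_1,\dots,\psi_N\in\mathrm{P}H^1(\T)$ be orthonormal in
$L_2(\T)$, and let $\rho(x)=\sum_{j=1}^N|\psi_j(x)|^2$. Then
\begin{equation}\label{orth}
\sum_{j=1}^N\|\nabla\psi_j\|^2\ge K\int_{\T}\rho(x)^{1+2/d}dx,\qquad
K=\frac{d^2A^{-2/d}}{(d+2)(d+4)\ln4}\,.
\end{equation}
\end{theorem}

\begin{proof}
For $E>0$ let
$$
m_E(k)=\left(1-\frac{|k|^2}E\right)_+^{1/2},\qquad
\psi_j^E=\sum_{k\in\Lambda}m_E(k)(\psi_j,e_k)\,e_k.
$$
The substitution $E=|k|^2/(1-s^2)$ on the half-line $E>|k|^2$ gives
$$
\int_0^\infty(1-m_E(k))^2dE
=|k|^2\left(1+\int_0^1\frac{2s\,ds}{(1+s)^2}\right)=|k|^2\ln4.
$$
Therefore, by Parseval's identity,
\begin{equation}\label{kin}
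\ln4\sum_{j=1}^N\|\nabla\psi_j\|^2=
\int_{\T}\int_0^\infty\sum_{j=1}^N|\psi_j(x)-\psi_j^E(x)|^2\,dE\,dx.
\end{equation}
For a fixed $x$ we have $\psi_j^E(x)=(\psi_j,\chi)$, where
$\chi=\sum_{k\in\Lambda}m_E(k)\overline{e_k(x)}\,e_k$. Bessel's
inequality and~\eqref{sum} show that
$$
\sum_{j=1}^N|\psi_j^E(x)|^2\le\|\chi\|^2
=\frac1{|\T|}\sum_{k\in\Lambda}m_E(k)^2\le AE^{d/2}.
$$
By the triangle inequality in $\mathbb{C}^N$, the inner integral
in~\eqref{kin} is thus at least
$$
\int_0^\infty\left(\sqrt{\rho(x)}-\sqrt{AE^{d/2}}\right)_+^2dE
=A^{-2/d}\rho(x)^{1+2/d}\int_0^1(1-t^{d/4})^2dt.
$$
The last integral equals $d^2/((d+2)(d+4))$, and \eqref{orth} follows.
\end{proof}

\section{Lieb--Thirring inequalities on the torus}\label{sec4}

Let $\gamma\ge1$ and $0\le V\in L_{\gamma+d/2}(\T)$. As usual,
$\mathcal{H}$ is defined by its quadratic form. By the Sobolev embedding
this form is closed and bounded below on $H^1(\T)$, so the spectrum is
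discrete. The operator $\mathcal{H}$ commutes with $\mathrm{P}$ and is
non-negative on $\ker\mathrm{P}$. Hence the orthonormal eigenfunctions
$\psi_j$ of its negative eigenvalues $-\lambda_j$ lie in
$\mathrm{P}H^1(\T)$.

\begin{theorem}\label{T:general}
For every $d\ge1$ and every $\alpha$
\begin{equation}\label{general}
\sum_j\lambda_j^\gamma\le R\,\Lcl{\gamma,d}\int_{\T}V^{\gamma+d/2}dx,
\qquad
R=\frac2{d+2}\left(\frac{d+4}d\,\sigma\ln4\right)^{d/2},
\end{equation}
where $\sigma$ is given by~\eqref{sigma}. If $|\alpha|^2\le20$, then
$R<(\pi/\sqrt3)^d$.
\end{theorem}

Since $|\alpha|^2\le d$, this contains Theorem~\ref{T:main}.

\begin{proof}
With $K$ as in~\eqref{orth}, we have for every real $v$
$$
\max_{r\ge0}\bigl(vr-Kr^{1+2/d}\bigr)
=\frac2{d+2}\left(\frac d{(d+2)K}\right)^{d/2}v_+^{1+d/2}
=R\,\Lcl{1,d}\,v_+^{1+d/2}.
$$
Fix $t\ge0$ and apply Theorem~\ref{T:orth} to the $\psi_j$ with
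$\lambda_j>t$. Using the above maximum with $v=V(x)-t$, and
then~\eqref{class}, we find that
\begin{align*}
\sum_j(\lambda_j-t)_+
&=\int_{\T}(V-t)\rho\,dx-\sum_{\lambda_j>t}\|\nabla\psi_j\|^2\\
&\le\int_{\T}\bigl((V-t)\rho-K\rho^{1+2/d}\bigr)dx\\
&\le\frac R{(2\pi)^d}\int_{\T}\int_{\mathbb{R}^d}
\bigl(V(x)-|\xi|^2-t\bigr)_+\,d\xi\,dx.
\end{align*}
For $t=0$ this is \eqref{general} with $\gamma=1$. For $\gamma>1$ we
follow Aizenman and Lieb~\cite{AL} and integrate in $t$, applying on
both sides the identity
$$
\gamma(\gamma-1)\int_0^\infty(a-t)_+\,t^{\gamma-2}dt=a_+^\gamma.
$$
In view of~\eqref{class}, the result is again~\eqref{general}.

Now let $s:=|\alpha|^2\le20$. We claim that $R^{2/d}\le\frac73\ln4$.
For $d=1$ and $d=2$ we have $\sigma=1$, and $R^{2/d}$ equals
$\frac{20}9\ln4$ and $\frac32\ln4$, respectively. For $d\ge3$ we discard
the factor $2/(d+2)$ and use $s\le d$:
$$
\frac{R^{2/d}}{\ln4}\le\sigma\left(1+\frac4d\right)
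\le\max\left\{\frac73,\ \frac{s+3}{12}\left(1+\frac4s\right)\right\}
=\frac73.
$$
The equality holds because the convex function
$(s+3)(1+4/s)=s+7+12/s$ is less than $28$ at $s=1$ and at $s=20$.
Finally, $\ln4<1.4$, so that $\frac73\ln4<9.8/3<\pi^2/3$.
\end{proof}

\begin{remark}
In \cite[Theorem~4.1]{IL} the bound~\eqref{const} is also obtained in
higher dimensions, under a condition that forces
$\alpha_1^2+\dots+\alpha_{d-1}^2<19$. Theorem~\ref{T:general} covers
this case as well. For the remaining $\alpha$ that theorem gives a bound
in terms of two interpolation constants. We have the closed
formula~\eqref{general} in its place, and do not claim that it is always
the smaller of the two.
\end{remark}

\begin{remark}
For $d\ge9$ and all $\alpha$, formula~\eqref{general} gives
$$
R^{2/d}\le\left(1+\frac d2\right)^{-2/d}\frac{(d+3)(d+4)}{12d}\,\ln4.
$$
The right-hand side increases with $d$ and equals $3.264\ldots<\pi^2/3$
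at $d=27$. Thus Theorem~\ref{T:main} in fact holds for $d\le27$.

Some restriction on $d$ is necessary. Take $\alpha=(1,\dots,1)$ and
$V\equiv1+2/d$. Then $e^{\pm ix_d}$ are eigenfunctions with eigenvalue
$-2/d$, so \eqref{LT} with $\gamma=1$ requires
$4/d\le\mathrm{L}_{1,d}(2\pi)^d(1+2/d)^{1+d/2}$. Since
$\Lcl{1,d}=(4\pi)^{-d/2}/\Gamma(2+d/2)$, Stirling's formula yields
$$
\frac{\mathrm{L}_{1,d}}{\Lcl{1,d}}\ge
\frac2e\,\pi^{-d/2}\,\Gamma\left(1+\frac d2\right)
\ge\left(\frac d{2\pi e}\right)^{d/2}.
$$
Hence \eqref{const} with $\gamma=1$ fails on this torus for $d\ge57$.
\end{remark}

We conclude with the case $d=2$, which is the one used
in~\cite[Section~5]{IL} to estimate the dimension of attractors of the
damped Navier--Stokes system. Here $\sigma=1$ and $A=\Lcl{1,2}=1/(8\pi)$,
so Theorems~\ref{T:general} and~\ref{T:orth} take the following form.

\begin{corollary}
On $\mathbb{T}^2_\alpha$, for any ratio of the periods,
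$$
\sum_j\lambda_j\le\frac{3\ln2}{8\pi}\int_{\mathbb{T}^2_\alpha}V^2dx,
\qquad
\int_{\mathbb{T}^2_\alpha}\rho^2dx\le
\frac{3\ln2}{2\pi}\sum_{j=1}^N\|\nabla\psi_j\|^2,
$$
where in the second inequality $\{\psi_j\}_{j=1}^N$ is any orthonormal
family in $\mathrm{P}H^1(\mathbb{T}^2_\alpha)$.
\end{corollary}

The constant $3\ln2/(2\pi)=0.330\dots$ replaces the value
$\pi/6=0.523\dots$ in \cite[Corollary~4.1]{IL}.

\begin{thebibliography}{99}

\bibitem{AL}
M.~Aizenman and E.\,H.~Lieb,
On semi-classical bounds for eigenvalues of Schr\"odinger operators.
\emph{Phys. Lett. A} \textbf{66} (1978), 427--429.

\bibitem{BLPS}
D.~Buoso, P.~Luzzini, L.~Provenzano and J.~Stubbe,
Semiclassical estimates for eigenvalue means of Laplacians on spheres.
arXiv:2205.14537.

\bibitem{DLL}
J.~Dolbeault, A.~Laptev and M.~Loss,
Lieb--Thirring inequalities with improved constants.
\emph{J. Eur. Math. Soc.} \textbf{10} (2008), 1121--1126.

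\bibitem{FHJN}
R.\,L.~Frank, D.~Hundertmark, M.~Jex and P.\,T.~Nam,
The Lieb--Thirring inequality revisited.
\emph{J. Eur. Math. Soc.} \textbf{23} (2021), 2583--2600;
arXiv:1808.09017.

\bibitem{I05}
A.\,A.~Ilyin,
Lieb--Thirring integral inequalities and their applications to
attractors of the Navier--Stokes equations.
\emph{Sb. Math.} \textbf{196} (2005), 29--61.

\bibitem{IL}
A.~Ilyin and A.~Laptev,
Lieb--Thirring inequalities on the torus.
\emph{Sb. Math.} \textbf{207} (2016), 1410--1434; arXiv:1512.01160
(we follow the numbering of the arXiv version).

\bibitem{ILmag}
A.~Ilyin and A.~Laptev,
Magnetic Lieb--Thirring inequalities on the torus. arXiv:2305.20023.

\bibitem{ILZ}
A.~Ilyin, A.~Laptev and S.~Zelik,
Lieb--Thirring constant on the sphere and on the torus.
\emph{J. Funct. Anal.} \textbf{279} (2020), 108784; arXiv:2009.00527.

\bibitem{LW}
A.~Laptev and T.~Weidl,
Sharp Lieb--Thirring inequalities in high dimensions.
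\emph{Acta Math.} \textbf{184} (2000), 87--111.

\bibitem{LT}
E.\,H.~Lieb and W.~Thirring,
Inequalities for the moments of the eigenvalues of the Schr\"odinger
Hamiltonian and their relation to Sobolev inequalities.
In: \emph{Studies in Mathematical Physics}, Princeton Univ. Press, 1976,
269--303.

\bibitem{Pan}
S.~Pan,
Lieb--Thirring inequality on the four-dimensional sphere and torus.
arXiv:2209.07656.

\bibitem{RS}
L.~Read and M.\,R.~Schulz,
The sharp one-dimensional Lieb--Thirring inequality for the sum of
eigenvalues. arXiv:2609.10478.

\bibitem{R}
M.~Rumin,
Balanced distribution-energy inequalities and related entropy bounds.
\emph{Duke Math. J.} \textbf{160} (2011), 567--597.

\bibitem{CDL}
Sharp Lieb--Thirring inequalities via compensated dimensional lifting.
Preprint, arXiv:2612.37724.

\bibitem{ZIL}
S.\,V.~Zelik, A.\,A.~Ilyin and A.\,A.~Laptev,
On the Lieb--Thirring constant on the torus.
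\emph{Math. Notes} \textbf{106} (2019), 1020--1024.

\bibitem{Z}
M.~Ziane,
Optimal bounds on the dimension of the attractor of the Navier--Stokes
equations. \emph{Physica D} \textbf{105} (1997), 1--19.

\end{thebibliography}

\end{document}
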